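\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}

\newcommand{\alg}[1]{\mathbb{#1}}
\renewcommand{\AA}{\alg{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left<#1\right|}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\HKP}{HKP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ex}{\mathbf{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem{innerredux}{Theorem}
\newenvironment{redux}[1]
  {\renewcommand\theinnerredux{#1}\begin{innerredux}[redux]}
  {\end{innerredux}}
\theoremstyle{definition}
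\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\title{The Query Complexity of the Hidden Kernel Problem\\ for All Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hidden Kernel Problem (HKP) of Moore and Walenczyk asks for a congruence of
a finite algebra, given an oracle that labels its classes. It generalizes the
Hidden Subgroup Problem, and they classified its complexity on powers of
2-element algebras. We determine its query complexity on \emph{every} finite
algebra $\AA$. Up to factors polylogarithmic in $|A|$, the quantum query
complexity is the logarithm of the number of congruences, or equivalently the
breadth of the congruence lattice. This extends the theorem of Ettinger,
H{\o}yer, and Knill from groups to arbitrary algebraic structures. The classical
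query complexity is polynomially equivalent to the largest number of upper
covers of a congruence, again up to polylogarithmic factors. We deduce that any
super-polynomial quantum speedup is witnessed by a hidden subgroup or hidden
shift problem inside the algebra. We also deduce that the subpowers of a finite
algebra are classically easy, exhibit exponential speedup, or are quantum hard,
according as its variety is congruence distributive, congruence modular but not
distributive, or not congruence modular.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many exponential quantum speedups come from recovering an algebraic object from
the level sets of a function. The algorithms of Simon~\cite{Simon},
Shor~\cite{Shor}, and Kitaev~\cite{Kitaev} are of this kind, and each solves a
case of the following problem.
\begin{center} \begin{tabular}{rl}
  \multicolumn{2}{l}{\textbf{Hidden Subgroup Problem (HSP)}} \\ \midrule
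  \texttt{Input:} & a finite group $\alg{G}$, \\
    & an oracle whose level sets are the left cosets of a subgroup \\[0.25em]
  \texttt{Task:}  & find that subgroup
\end{tabular} \end{center}
No time-efficient algorithm is known for general groups. The central positive
result that does hold for all groups is due to Ettinger, H{\o}yer, and
Knill~\cite{EHK}: a quantum algorithm needs only polynomially many queries in
$\lg|G|$.

Several authors have asked how far this phenomenon extends beyond subgroups.
Childs, Schulman, and Vazirani~\cite{CSV} proved polynomial query bounds for
almost all hidden polynomials of fixed degree in a fixed number of variables.
Decker, Ivanyos, Santha, and Wocjan~\cite{DISW} studied hidden orbit partitions,
and found both easy and exponentially hard cases. Moore and Walenczyk~\cite{MW}
replaced the group by an arbitrary algebra $\AA$ and the subgroup by a
congruence, obtaining the \emph{Hidden Kernel Problem} $\HKP(\AA)$. Using Post's
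lattice, they sorted the powers of 2-element algebras into three classes:
classically easy, easy only for a quantum computer, and hard even for a quantum
computer. They asked which complexities occur for other finite algebras, and
which structural conditions make the problem tractable.

We answer both questions in the query model, for all finite algebras and with no
assumption that the algebra is a direct power. Let $N=|A|$, let $b$ be the
breadth of the congruence lattice $\Con(\AA)$, and let $\Delta$ be the largest
number of upper covers of a congruence. One always has
$b\leq\lg|\Con(\AA)|\leq 2b\lg N$ and $b\leq\Delta$. We prove that the quantum,
randomized, and deterministic query complexities of $\HKP(\AA)$ satisfy
\[
  \frac{\lg|\Con(\AA)|}{8\lg N}\;\leq\;\Q(\AA)\;\leq\;O(b\log^3N),
  \qquad\quad
  \sqrt{2\Delta/3}\;\leq\;\R(\AA)\;\leq\;\D(\AA)\;\leq\;O(\Delta b\log N).
\]
The main result is the quantum upper bound. It says that, up to polylogarithmic
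factors, \emph{a hidden congruence can always be found with as many quantum
queries as there are bits in the answer}. As in~\cite{EHK}, only queries are
counted. We make no claim about running time, since the corresponding statement
for time would contain the general HSP.

The argument of~\cite{EHK} rests on Lagrange's theorem, which forces distinct
subgroups to produce states at constant distance from each other. Congruences
have no such gap. Two of them may differ in a single pair of elements, and a
chain of congruences may have length $N-1$. Our algorithm is therefore adaptive.
In each round it concentrates its queries on a carefully chosen subset of $A$,
finds a congruence that lies \emph{approximately} below the hidden one there,
and converts this into exact information by classical sampling. The key step is
a combinatorial lemma showing that a good subset always exists.

Two classical lines of work are related. Linial and Saks~\cite{LS} showed that
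the information-theoretic bound is attained when an ideal of a poset is to be
identified by membership queries. Our theorem can be viewed as a quantum
analogue in which a lattice of sets is replaced by a lattice of partitions. For
Boolean membership queries, Servedio and Gortler~\cite{SG} showed that quantum
and classical exact learning are polynomially related. Simon's problem shows
that this fails for partitions, and our bounds say exactly which congruence
lattices make it fail.

Section~\ref{sec:background} collects background, and Section~\ref{sec:HKP}
fixes the model. The upper bounds are proved in Section~\ref{sec:algorithms} and
the lower bounds in Section~\ref{sec:hardness}. Section~\ref{sec:speedup}
describes the algebraic structure behind quantum speedups.
Section~\ref{sec:concl} states the resulting classification and some open
questions.

\section{Background} \label{sec:background}

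A general reference for the algebra is~\cite{MMT}. We write $\lg$ for the binary
logarithm.

\subsection{Universal Algebra}

An \emph{algebra} $\AA$ is a set $A$ with a family of finitary operations. Fixing
all but one argument of an operation gives a map $A\to A$. Compositions of such
maps, including the identity, are called \emph{translations}. A
\emph{congruence} is an equivalence relation preserved by all translations.

The congruences form a lattice $\Con(\AA)$. Its least element $\zero$ is
equality, its meet is intersection, and its join is the transitive closure of
the union. The least congruence containing $X\subseteq A^2$ is written $\Cg(X)$.
It is the equivalence relation generated by the pairs $(hx,hy)$, where
$(x,y)\in X$ and $h$ is a translation. The congruences of a quotient
$\AA/\alpha$ correspond to the congruences $\theta\geq\alpha$ of $\AA$.

For an equivalence relation $\psi$ on a finite set $A$ and for $Y\subseteq A$,
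define the \emph{rank}
\[
  r_Y(\psi)\coloneqq |Y|-\#\{\text{classes of $\psi$ meeting $Y$}\},
  \qquad r(\psi)\coloneqq r_A(\psi).
\]
This is the largest number of edges in a forest on $Y$ whose edges lie in
$\psi$. The \emph{support} $\supp(\psi)$ is the union of the classes with more
than one element, so $|\supp(\psi)|\leq 2r(\psi)$. The support of a join is the
union of the supports.

\subsection{Breadth and Covers}

A congruence $\beta$ \emph{covers} $\alpha$ if $\alpha<\beta$ and no congruence
lies strictly between them. The covers of $\zero$ are the \emph{atoms}.

\begin{defn}
The \emph{breadth} $b(\AA)$ is the least $b$ such that every family of
congruences has a subfamily of at most $b$ members with the same join. We write
$\Delta(\AA)$ for the largest number of congruences covering a single
congruence.
\end{defn}

In particular, every list of pairs has a sublist of at most $b(\AA)$ entries
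generating the same congruence.

\begin{lem} \label{lem:breadth}
If $|A|=N$ and $b=b(\AA)$, then $2^b\leq|\Con(\AA)|\leq N^{2b}$ and
$b\leq\Delta(\AA)$.
\end{lem}
\begin{proof}
Every congruence is generated by a list of $b$ pairs, which gives
$|\Con(\AA)|\leq N^{2b}$. By the minimality of $b$, there are congruences
$\theta_1,\dots,\theta_b$ with
$\theta_i\not\leq\gamma_i\coloneqq\bigvee_{j\neq i}\theta_j$ for all $i$. Their
$2^b$ subfamilies have distinct joins.

Let $\alpha=\bigwedge_i\gamma_i$. Since $\alpha<\alpha\vee\theta_i$, there is a
cover $\beta_i\leq\alpha\vee\theta_i$ of $\alpha$. It lies below $\gamma_j$ for
all $j\neq i$. If $\beta_i=\beta_j$ with $i\neq j$, then $\beta_i$ lies below all
of $\gamma_1,\dots,\gamma_b$, and so below $\alpha$, which is impossible. Hence
$\alpha$ has at least $b$ covers.
\end{proof}

\subsection{Quantum Computation}

A \emph{state} is a positive semidefinite matrix $\rho$ of trace $1$. A
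\emph{measurement} is a family $(M_h)$ of positive semidefinite matrices with sum
$I$, and it returns $h$ with probability $\Tr(\rho M_h)$. For Hermitian matrices,
$B\leq C$ means that $C-B$ is positive semidefinite.

We need two standard properties of the matrix logarithm. For positive definite
$Z$, define the linear map
\[
  L_Z(W)\coloneqq\int_0^\infty (Z+tI)^{-1}\,W\,(Z+tI)^{-1}\,dt.
\]
It preserves positive semidefiniteness, and it satisfies $L_Z(Z)=I$ and
$L_{Z\otimes I}(W\otimes K)=L_Z(W)\otimes K$. For positive definite $B$ and $Z$,
\begin{equation} \label{eq:log}
  B\geq Z\ \Rightarrow\ \ln B\geq\ln Z,
  \qquad\text{and}\qquad
  \ln B-\ln Z\leq L_Z(B-Z).
\end{equation}
To see this, put $Z_t=Z+tI$ and $B_t=B+tI$, so that
$\ln B-\ln Z=\int_0^\infty(Z_t^{-1}-B_t^{-1})\,dt$. The first property holds
because inversion reverses the order. The second follows from the identity
$Z_t^{-1}-B_t^{-1}=Z_t^{-1}WZ_t^{-1}-Z_t^{-1}WB_t^{-1}WZ_t^{-1}$, where $W=B-Z$.

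\section{The Hidden Kernel Problem} \label{sec:HKP}

Let $\AA$ be a known algebra with $N\geq2$ elements. We use the formulation
from~\cite{MW} in which the values of the oracle are arbitrary labels.
\begin{center} \begin{tabular}{rl}
  \multicolumn{2}{l}{\textbf{Hidden Kernel Problem, $\HKP(\AA)$}} \\ \midrule
  \texttt{Input:} & an oracle $\phi:A\to\{0,1\}^{\lceil\lg N\rceil}$ such that \\
    & $\theta=\{(x,y)\mid\phi(x)=\phi(y)\}$ is a congruence of $\AA$ \\[0.25em]
  \texttt{Task:}  & find $\theta$
\end{tabular} \end{center}
A quantum query is the unitary $\ket{x}\ket{v}\mapsto\ket{x}\ket{v\oplus\phi(x)}$,
and operations not involving $\phi$ are free. Let $\Q(\AA)$ and $\R(\AA)$ be the
least numbers of queries with which a quantum or a randomized algorithm,
respectively, succeeds with probability at least $2/3$ on every input. Let
$\D(\AA)$ be the deterministic query complexity. Two classical queries decide
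whether a given pair lies in $\theta$, and we call this \emph{testing} the pair.

If $\AA$ is the underlying set of a group $\alg{G}$ with the unary operations
$x\mapsto gx$, then its congruences are the partitions into left cosets of
subgroups. In this case $\HKP(\AA)$ is the full HSP, including non-normal
subgroups, and $b(\AA)\leq\lg|G|$.

\begin{obs} \label{obs:quotient}
Suppose that a congruence $\alpha\leq\theta$ is known. Querying $\phi$ at fixed
representatives of the $\alpha$-classes gives an instance of $\HKP(\AA/\alpha)$
with answer $\theta/\alpha$. Moreover, $b(\AA/\alpha)\leq b(\AA)$ and
$r(\theta/\alpha)=r(\theta)-r(\alpha)$.
\end{obs}

Apart from testing pairs, our algorithm uses the oracle only to prepare the
following analogue of a coset state.

\begin{defn} \label{defn:state}
For non-empty $Y\subseteq A$, one query prepares
$|Y|^{-1/2}\sum_{x\in Y}\ket{x}\ket{\phi(x)}$. Discarding the second register
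leaves the \emph{kernel state}
\[
  \rho_Y\coloneqq\frac1{|Y|}\sum_{(x,y)\in\theta\cap Y^2}\ket{x}\bra{y}.
\]
\end{defn}

\section{The HKP and the Congruence Lattice: Algorithms} \label{sec:algorithms}

This section proves the following two upper bounds.

\begin{thm} \label{thm:quantum}
Every algebra $\AA$ with $N\geq2$ elements satisfies
$\Q(\AA)=O(b(\AA)\log^3N)$. The implied constant is absolute.
\end{thm}

\begin{thm} \label{thm:classical}
Every finite algebra $\AA$ satisfies
$\D(\AA)\leq4\Delta(\AA)\,(1+\lg|\Con(\AA)|)$.
\end{thm}

The quantum algorithm increases a known congruence $\alpha\leq\theta$ until the
missing rank $r(\theta)-r(\alpha)$ is zero. Lemmas~\ref{lem:sampling}
and~\ref{lem:selection} are the tools for one round, Lemma~\ref{lem:round}
describes the round, and Lemma~\ref{lem:subset} shows that a round can always be
made productive. So that the lemmas apply to quotients, we fix integers $N\geq2$
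and $b\geq1$ and assume in them only that $|A|\leq N$ and $b(\AA)\leq b$.

The first lemma is the sampling argument of Clarkson~\cite{Clarkson} and of
G\"artner and Welzl~\cite{GW}, applied to congruence generation.

\begin{lem} \label{lem:sampling}
Let $F$ be a finite list of pairs from $A^2$.
\begin{enumerate}
  \item Let $\theta\in\Con(\AA)$ and let $F$ be non-empty. Draw $n$ independent
    uniform entries of $F$, and let $\alpha$ be generated by those that lie in
    $\theta$. The expected number of entries of $F$ in $\theta\setminus\alpha$ is
    at most $b|F|/(n+1)$.
  \item Keep each entry of $F$ independently with probability $q>0$, and let
    $\alpha$ be generated by the kept entries. The expected number of entries of
    $F$ outside $\alpha$ is at most $b/q$.
\end{enumerate}
\end{lem}
\begin{proof}
Call an entry of a list \emph{essential} if it is not in the congruence generated
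by the other entries. An essential entry belongs to every generating sublist, so
a list has at most $b$ essential entries.

For item 1, make $n+1$ draws and replace each drawn pair outside $\theta$ by a
pair $(x,x)$. The last entry is essential exactly when the last draw lies in
$\theta\setminus\alpha$. By symmetry, this has probability at most $b/(n+1)$.

For item 2, let $a_i$ be the probability that entry $i$ is not in the congruence
generated by the \emph{other} kept entries. Entry $i$ is kept and essential among
the kept entries with probability $qa_i$, so $q\sum_ia_i\leq b$. It lies outside
$\alpha$ with probability at most $a_i$.
\end{proof}

Next we need to select a good observable from an exponentially long list. This
is the threshold search problem of B\u{a}descu and O'Donnell~\cite{BO}, and an
optimal additive bound for it is given by Chen, O'Donnell, Pelecanos, and
Wright~\cite[Theorem~A.2]{COPW}. We need a weighted form that remains useful when
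the signal is small. We derive it by combining the progressive mixture rule of
statistical learning~\cite{Catoni} with the measurement of Beigi and
Tomamichel~\cite{BT}.

\begin{lem} \label{lem:selection}
Let $(K_h)$ be a finite family of positive definite matrices of the same size,
let $(w_h)$ be positive weights with sum $1$, and let $k\geq1$. There is a
procedure which uses fewer than $k$ copies of an unknown state $\rho$ and returns
an index $H$ such that, for every index $h$,
\[
  \Ex\Tr(\rho K_H)-1\;\geq\;\Tr(\rho\ln K_h)-\frac{\ln(1/w_h)}{k}.
\]
\end{lem}
\begin{proof}
For $0\leq j\leq k$, let $Z_j=\sum_hw_hK_h^{\otimes j}$, so that $Z_0=1$. The
matrices $M_{j,h}=L_{Z_j}(w_hK_h^{\otimes j})$ are positive semidefinite, and
their sum over $h$ is $I$. The procedure chooses $j\in\{0,\dots,k-1\}$ uniformly
and applies this measurement to $\rho^{\otimes j}$.

By the second part of~\eqref{eq:log},
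\[
  \ln Z_{j+1}-(\ln Z_j)\otimes I
  \;\leq\;L_{Z_j\otimes I}\Big(\sum_hw_hK_h^{\otimes j}\otimes(K_h-I)\Big)
  \;=\;\sum_hM_{j,h}\otimes(K_h-I).
\]
Take the trace against $\rho^{\otimes(j+1)}$ and sum over $j<k$. The left side
telescopes, and we obtain
\[
  \Tr(\rho^{\otimes k}\ln Z_k)\leq k\big(\Ex\Tr(\rho K_H)-1\big).
\]
Since $Z_k\geq w_hK_h^{\otimes k}$, the first part of~\eqref{eq:log} shows that
the left side is at least $\ln w_h+k\Tr(\rho\ln K_h)$.
\end{proof}

For $Y\subseteq A$ and $X\subseteq A^2$, define the \emph{score}
\[
  s_Y(X)\coloneqq r_Y(\Cg(X))-\frac{|X|\,|Y|}{2^{11}\,b}.
\]
It rewards rank on $Y$ and charges a fixed price for each generator. One round of
the algorithm gains a constant fraction of the best score available inside
$\theta$.

\begin{lem} \label{lem:round}
For every non-empty $Y\subseteq A$, there is a procedure which makes
$O(b\log N)$ queries and returns a congruence $\alpha\leq\theta$ with
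\[
  \Ex r(\alpha)\;\geq\;\tfrac13\max_{X\subseteq\theta}s_Y(X).
\]
The distribution of $\alpha$ depends on the oracle only through $\theta$.
\end{lem}
\begin{proof}
For $\psi\in\Con(\AA)$, let $C$ range over the classes of $\psi\cap Y^2$, and
define
\[
  P_\psi=\sum_C\frac1{|C|}\sum_{x,y\in C}\ket{x}\bra{y},
  \qquad
  K_\psi=P_\psi+\frac{r_Y(\psi)}{2|Y|}\,I,
  \qquad
  \ell(\psi)=\sum_C\frac{|C^2\setminus\theta|}{|C|}.
\]
The matrix $P_\psi$ projects $\mathbb{C}^Y$ onto the vectors that are constant on
each $C$. If $r_Y(\psi)=0$ then $P_\psi=I$, so $K_\psi$ is always positive
definite. Definition~\ref{defn:state} gives
$\Tr(\rho_YP_\psi)=1-\ell(\psi)/|Y|$, and therefore
\begin{equation} \label{eq:value}
  |Y|\big(\Tr(\rho_YK_\psi)-1\big)=\tfrac12r_Y(\psi)-\ell(\psi).
\end{equation}

The procedure has three steps.
\begin{enumerate}
  \item Apply Lemma~\ref{lem:selection} to $\rho_Y$ with
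    $k=\lceil12\cdot2^{11}\,b\ln N\rceil$. The indices are all the sets
    $X\subseteq A^2$, the matrices are $K_{\Cg(X)}$, and $w_X$ is proportional to
    $N^{-2|X|}$. Let $\psi$ be the congruence generated by the outcome.
  \item In each class $C$ of $\psi\cap Y^2$, choose a uniformly random center
    $c$. Let $F$ consist of all the pairs $(x,c)$ with $x\in C\setminus\{c\}$.
  \item Test $2b$ independent uniform members of $F$, and return the congruence
    $\alpha$ generated by those in $\theta$. If $F$ is empty, return $\zero$.
\end{enumerate}
This uses at most $k+4b$ queries. Clearly $\alpha\leq\theta$, and the labels
affect nothing beyond $\theta$.

Condition on $\psi$. The set $F$ is a forest with $r_Y(\psi)$ edges, of which
$\ell(\psi)$ lie outside $\theta$ on average. By Lemma~\ref{lem:sampling}(1), on
average at most $r_Y(\psi)/2$ of its edges lie in $\theta\setminus\alpha$. Since
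$r(\alpha)\geq|F\cap\alpha|$, the conditional expectation of $r(\alpha)$ is at
least the quantity in~\eqref{eq:value}. Lemma~\ref{lem:selection} now gives, for
every $X\subseteq A^2$,
\begin{equation} \label{eq:gain}
  \Ex r(\alpha)\geq|Y|\Tr\big(\rho_Y\ln K_{\Cg(X)}\big)-\frac{|Y|\ln(1/w_X)}{k}.
\end{equation}

The empty set has score $0$, so it remains to consider non-empty
$X\subseteq\theta$. Put $z=r_Y(\Cg(X))/(2|Y|)\leq1/2$. Vectors in the range of
$\rho_Y$ are constant on $\theta$-classes, so they are fixed by $P_{\Cg(X)}$.
Hence
\[
  \Tr\big(\rho_Y\ln K_{\Cg(X)}\big)=\ln(1+z)\geq2z/3.
\]
The normalizing constant of the weights is at most $(1+N^{-2})^{N^2}\leq e$, so
\[
  \ln(1/w_X)\leq2|X|\ln N+1\leq4|X|\ln N.
\]
Substituting both estimates into~\eqref{eq:gain} gives
$\Ex r(\alpha)\geq s_Y(X)/3$.
\end{proof}

We must choose $Y$ without knowing $\theta$. The next lemma does this when
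$\theta$ is drawn from a known distribution. The idea is as follows. If each
point of a region lies in $\supp(\theta)$ with probability about $u$, then about
$1/u$ independent copies of $\theta$ fit into the region with little overlap.
Their join needs only $b$ generators, so about $bu$ generators account for much
of the rank of a single copy. A sparse congruence gives a weak signal, but it
also has a proportionally short description.

\begin{lem} \label{lem:subset}
Let $J=\lceil\lg N\rceil+3$. For every probability distribution on congruences
$\theta$ of $\AA$, there is a non-empty set $Y\subseteq A$ such that
\[
  \Ex\max_{X\subseteq\theta}s_Y(X)\;\geq\;\frac{\Ex r(\theta)}{4J}.
\]
\end{lem}
\begin{proof}
Let $\mu=\Ex r(\theta)$. We may assume that $\mu>0$. Let $p_x$ be the probability
that $x\in\supp(\theta)$. Then $\sum_xp_x\leq2\mu$ and $\max_xp_x\leq\mu$. For
$0\leq i<J$, define
\[
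  u_i=2^{-i}\max_xp_x,\qquad
  Y_i=\{x\mid p_x>u_i/2\},\qquad
  W_i=\{x\mid u_i/2<p_x\leq u_i\}.
\]
Fix a linear order on $A$ along which $p_x$ is non-increasing, and let $x^\theta$
be the first element of the $\theta$-class of $x$. Exactly $r(\theta)$ points
satisfy $x\neq x^\theta$. Put
\[
  F_i(\theta)=\{(x,x^\theta)\mid x\in W_i,\ x\neq x^\theta\}
  \subseteq\theta\cap Y_i^2,
  \qquad \mu_i=\Ex|F_i(\theta)|.
\]
A point in none of the sets $W_i$ has $p_x\leq2^{-J}\mu\leq\mu/(8N)$, so
\begin{equation} \label{eq:levels}
  \sum_i\mu_i\geq\tfrac78\mu.
\end{equation}

Let $m_i=\lceil1/(8u_i)\rceil$ and $q_i=\min\{1,4b/(m_i\mu_i)\}$, with $q_i=1$ if
$\mu_i=0$. Form a random set $X_i\subseteq\theta$ by keeping each member of
$F_i(\theta)$ independently with probability $q_i$. Then
\begin{equation} \label{eq:size}
  \Ex|X_i|=q_i\mu_i\leq4b/m_i\leq32\,b\,u_i.
\end{equation}

\begin{claim*}
For each $i$,
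\[
  \Ex r_{Y_i}(\Cg(X_i))\;\geq\;\frac34\mu_i-\frac1{16u_i}\sum_{x:\,p_x\leq u_i}p_x^2.
\]
\end{claim*}
\begin{proof}[Proof of claim]
Write $m=m_i$, $Y=Y_i$, and $W=W_i$. Take $m$ independent copies
$(\theta_j,\psi_j)$ of the pair $(\theta,\Cg(X_i))$, and let
$\Psi=\psi_1\vee\dots\vee\psi_m$. Let $n_x$ be the number of $j$ with
$x\in\supp(\theta_j)$, and put $c_x=\max\{n_x-1,0\}$. We bound $r_Y(\Psi)$ from
both sides.

Concatenate $F_i(\theta_1),\dots,F_i(\theta_m)$ into one list, and let $T$ be the
number of its entries that lie in $\Psi$. The list has expected length $m\mu_i$,
and $\Psi$ is generated by its kept entries. If $q_i=1$, then every entry lies in
$\Psi$. Otherwise, Lemma~\ref{lem:sampling}(2), applied with the $\theta_j$
fixed, shows that on average at most $b/q_i=m\mu_i/4$ entries lie outside $\Psi$.
In both cases $\Ex T\geq\frac34m\mu_i$.

The rank $r_Y(\Psi)$ counts the points of $Y$ that are $\Psi$-related to an
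earlier point of $Y$. The first coordinate of each of the $T$ entries is such a
point, and $x\in W$ is the first coordinate of at most $n_x$ entries. Thus
\begin{equation} \label{eq:below}
  r_Y(\Psi)\geq T-\sum_{x\in W}c_x.
\end{equation}

For the other direction, view each $\psi_j$ as a graph. Replace each $x\notin Y$
by $n_x$ copies, one for each $j$ with $x\in\supp(\theta_j)$, and let the edges
of $\psi_j$ use only the copy belonging to $j$. The graphs now meet only in $Y$.
The connectivity relation that their union induces on $Y$ is therefore the join
of the relations $\psi_j\cap Y^2$, and it has rank at most $\sum_jr_Y(\psi_j)$.
We recover $\Psi\cap Y^2$ by identifying the copies again, two vertices at a
time. Each identification merges at most two components, so it raises the rank on
$Y$ by at most one. Thus
\begin{equation} \label{eq:above}
  r_Y(\Psi)\leq\sum_jr_Y(\psi_j)+\sum_{x\notin Y}c_x.
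\end{equation}

The set $\{x\mid p_x\leq u_i\}$ is the disjoint union of $W$ and $A\setminus Y$.
Also $\Ex c_x\leq\Ex\binom{n_x}{2}=\binom m2p_x^2$. Taking expectations
in~\eqref{eq:below} and~\eqref{eq:above} gives
\[
  m\Ex r_Y(\Cg(X_i))\geq\frac34m\mu_i-\binom m2\sum_{x:\,p_x\leq u_i}p_x^2.
\]
The claim follows because $m-1\leq1/(8u_i)$.
\end{proof}

We now sum over $i$. Both error terms are controlled by geometric series:
\[
  \sum_i\frac1{u_i}\sum_{x:\,p_x\leq u_i}p_x^2
  =\sum_xp_x\sum_{i:\,u_i\geq p_x}\frac{p_x}{u_i}\leq4\mu,
  \qquad
  \sum_iu_i|Y_i|=\sum_x\;\sum_{i:\,u_i<2p_x}u_i\leq8\mu.
\]
Together with the claim, \eqref{eq:levels}, and~\eqref{eq:size}, these give
\[
  \sum_{i<J}\Ex s_{Y_i}(X_i)
  \;\geq\;\frac34\cdot\frac78\,\mu-\frac{4\mu}{16}-\frac{32\cdot8\mu}{2^{11}}
  \;=\;\frac9{32}\,\mu\;\geq\;\frac\mu4.
\]
One of the $J$ non-empty sets $Y_i$ therefore has the required property.
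\end{proof}

We can now prove the two theorems.

\begin{redux}{\ref{thm:quantum}}
Every algebra $\AA$ with $N\geq2$ elements satisfies
$\Q(\AA)=O(b(\AA)\log^3N)$.
\end{redux}
\begin{proof}
Let $b=b(\AA)$. Suppose first that $\theta$ is drawn from a known distribution.
Start with $\alpha_0=\zero$. Given $\alpha_t\leq\theta$, pass to $\AA/\alpha_t$
using Observation~\ref{obs:quotient}. Choose $Y$ by applying
Lemma~\ref{lem:subset} to the conditional distribution of $\theta/\alpha_t$ given
$\alpha_t$, and run the procedure of Lemma~\ref{lem:round}. Its output has the
form $\alpha_{t+1}/\alpha_t$ with $\alpha_t\leq\alpha_{t+1}\leq\theta$. The two
lemmas give
\[
  \Ex\big[r(\alpha_{t+1})-r(\alpha_t)\bigm|\alpha_t\big]
  \geq\frac1{12J}\Ex\big[r(\theta)-r(\alpha_t)\bigm|\alpha_t\big].
\]
After $t=\lceil12J\ln(4N)\rceil$ rounds, the probability that
$\alpha_t\neq\theta$ is therefore at most
\[
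  \Ex\big[r(\theta)-r(\alpha_t)\big]\leq N\Big(1-\frac1{12J}\Big)^{t}\leq\frac14.
\]
There are $O(\log^2N)$ rounds, and each makes $O(b\log N)$ queries.

Thus, for every distribution on the finite set $\Con(\AA)$, we have an algorithm
with average success probability at least $3/4$. These algorithms obey a common
query bound, and their success probabilities depend on $\phi$ only through
$\theta$. By the minimax theorem, a finite mixture of them succeeds with
probability at least $2/3$ for every $\theta$.
\end{proof}

The classical bound is a halving argument of a kind familiar from exact
learning~\cite{Hegedus}.

\begin{redux}{\ref{thm:classical}}
Every finite algebra $\AA$ satisfies
$\D(\AA)\leq4\Delta(\AA)\,(1+\lg|\Con(\AA)|)$.
\end{redux}
\begin{proof}
Let $V$ be the set of congruences consistent with the tests made so far. Let $P$
be the set of pairs lying in more than half of the members of $V$, and let
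$\alpha=\Cg(P)$. Test at most $b(\AA)$ members of $P$ that generate $\alpha$. If
one of them is not in $\theta$, then $V$ shrinks by at least half.

Otherwise $\alpha\leq\theta$. For each cover $\beta$ of $\alpha$, test one pair
from $\beta\setminus\alpha$. If none of these is in $\theta$, then $\theta$
contains no cover of $\alpha$, so $\theta=\alpha$ and we stop. If one of them is
in $\theta$, then $V$ again shrinks by at least half, because that pair is not in
$P$.

The process stops within $1+\lg|\Con(\AA)|$ passes. By Lemma~\ref{lem:breadth},
each pass makes at most $2(b(\AA)+\Delta(\AA))\leq4\Delta(\AA)$ queries.
\end{proof}

\section{The HKP and the Congruence Lattice: Hardness} \label{sec:hardness}

The matching lower bounds are as follows.

\begin{thm} \label{thm:no_quantum}
Every algebra $\AA$ with $N\geq2$ elements satisfies
$\Q(\AA)\geq\lg|\Con(\AA)|/(8\lg N)$.
\end{thm}

\begin{thm} \label{thm:no_classical}
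Every algebra $\AA$ with $N\geq2$ elements satisfies
$\R(\AA)\geq\sqrt{2\Delta(\AA)/3}$.
\end{thm}

Both use standard methods: the dimension count of Farhi, Goldstone, Gutmann, and
Sipser~\cite{FGGS}, and the collision argument of Simon~\cite{Simon}.

\begin{proof}[Proof of Theorem~\ref{thm:no_quantum}]
Take an algorithm making $q$ queries, with all measurements deferred to the end.
The query unitary is linear in the indicators of the events $\phi(x)=v$, and
there are at most $2N^2$ such events. Hence all possible final state vectors lie
in one subspace of dimension at most $(2N^2)^q$. Let $\Pi$ be the projection onto
it, and let $(M_\theta)$ be the final measurement. On an oracle with kernel
$\theta$, the success probability is at most $\Tr(\Pi M_\theta)$. Summing over
$\theta$ gives $\frac23|\Con(\AA)|\leq(2N^2)^q\leq N^{3q}$. Since
$|\Con(\AA)|\geq2$, we have
$\lg\big(\frac23|\Con(\AA)|\big)\geq\frac38\lg|\Con(\AA)|$, and the bound
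follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no_classical}]
Let $\alpha$ have $\Delta=\Delta(\AA)\geq1$ covers. Choose $\theta$ uniformly
from among $\alpha$ and its covers, and label the classes of $\theta$ by a
uniformly random injection. Equivalently, order the labels at random,
independently of $\theta$, and use the next label whenever a new class is
queried.

Fix this order and the coins of an algorithm making $q$ queries. Let
$x_1,\dots,x_q$ be its queries when $\theta=\alpha$. The run for a cover $\beta$
is identical unless $(x_i,x_j)\in\beta\setminus\alpha$ for some $i<j$. Distinct
covers intersect in $\alpha$, so this happens for at most $\binom q2$ covers. The
algorithm is therefore correct for at most $1+\binom q2$ of the $\Delta+1$
choices of $\theta$. Success with probability $2/3$ forces
$\binom q2\geq(2\Delta-1)/3\geq\Delta/3$.
\end{proof}

Some logarithmic slack between $\Q$ and $b$ is unavoidable. If $N$ is the product
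of the first $n$ primes, then the group $\ZZ_N$ has breadth
$n=\Theta(\log N/\log\log N)$, yet a constant number of Fourier samples finds a
hidden subgroup.

\section{The HKP and the Congruence Lattice: Speedups} \label{sec:speedup}

By the preceding two sections, a super-polynomial speedup requires $\Delta(\AA)$
to be much larger than $b(\AA)$. The two theorems of this section explain when
that happens. The first finds a group inside any such algebra. For a subset $U$
of an algebra, let $G_U$ be the group of permutations of $U$ that are
restrictions of translations.

\begin{thm} \label{thm:groups}
Let $\AA$ have $N\geq2$ elements, and put
\[
  \kappa=\frac{\Delta(\AA)}{12\,b(\AA)^3\lceil\lg N\rceil^2}.
\]
There are a quotient $\alg{C}$ of $\AA$, a set $U\subseteq C$, and orbits $O,O'$
of $G_U$, possibly equal, such that at least $\kappa$ atoms of $\Con(\alg{C})$
are each generated by a pair in $O\times O'$. In particular,
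$|G_U|\geq|O'|\geq\kappa$.
\end{thm}

To interpret this, suppose that the hidden congruence is one of these atoms, and
fix $x\in O$ and $y\in O'$. If $O=O'$, then $g\mapsto\phi(gx)$ hides a subgroup
of $G_U$, and that subgroup determines the atom. If $O\neq O'$, then there is an
$s\in G_U$ with $\phi(gx)=\phi(gsy)$ for all $g\in G_U$, and any such shift $s$
determines the atom. So up to a factor polynomial in $b(\AA)$ and $\lg N$, the
covers that make $\HKP(\AA)$ classically hard come from a single hidden subgroup
or hidden shift problem.

The second theorem concerns \emph{subpowers} of a fixed algebra $\alg{B}$, that
is, subalgebras of the powers $\alg{B}^n$. The variety $\mathcal{V}(\alg{B})$
consists of the homomorphic images of subalgebras of arbitrary powers of
$\alg{B}$. It is \emph{congruence distributive} or \emph{congruence modular} if
the congruence lattices of all its members have that property.

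\begin{thm} \label{thm:varieties}
Let $\alg{B}$ be a finite algebra with at least two elements. Let $\Q_n$, $\R_n$,
and $\D_n$ be the maxima of $\Q$, $\R$, and $\D$ over the subalgebras of
$\alg{B}^n$.
\begin{enumerate}
  \item If $\mathcal{V}(\alg{B})$ is congruence distributive, then $\D_n=O(n^2)$.
  \item If $\mathcal{V}(\alg{B})$ is congruence modular but not congruence
    distributive, then $\Q_n=O(n^4)$ and $\R_n=2^{\Omega(n)}$.
  \item If $\mathcal{V}(\alg{B})$ is not congruence modular, then
    $\Q_n=2^{\Omega(n)}$.
\end{enumerate}
\end{thm}

The set $U$ in the next proof is constructed in the same way as a minimal set in
the tame congruence theory of Hobby and McKenzie~\cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $b=b(\AA)$. Choose a quotient $\alg{C}$ whose congruence lattice has
$\Delta(\AA)$ atoms, and let $M$ be its monoid of translations. To an atom
$\beta$ associate the set
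\[
  I_\beta=\{f\in M\mid fx=fy\text{ for all }(x,y)\in\beta\}.
\]
This is a possibly empty two-sided ideal of $M$, and it does not contain the
identity. It has the following property:
\begin{equation} \label{eq:prime}
  f,f'\notin I_\beta\quad\Rightarrow\quad
  fhf'\notin I_\beta\text{ for some }h\in M.
\end{equation}
Indeed, $f'$ sends some pair of $\beta$ to a pair $(x,y)$ with $x\neq y$. Since
$\beta$ is an atom, the pairs $(hx,hy)$ generate $\beta$ as an equivalence
relation, so $f$ cannot collapse all of them.

\begin{claim*}
There are at most $4b\lceil\lg N\rceil^2$ distinct ideals $I_\beta$.
\end{claim*}
\begin{proof}[Proof of claim]
Fix $j$ with $0\leq j<\lceil\lg N\rceil$. Let $\beta_1,\dots,\beta_n$ be atoms
with ranks in $[2^j,2^{j+1})$ and with distinct ideals $I_1,\dots,I_n$, listed in
order of non-increasing size. It suffices to show that $n\leq4b\lg N$. Put
$\gamma_0=\zero$ and $\gamma_i=\beta_1\vee\dots\vee\beta_i$.

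For each $l<i$, there is a member of $I_l\setminus I_i$. Multiplying these
together by means of~\eqref{eq:prime} gives a translation in
$I_1\cap\dots\cap I_{i-1}$ but not in $I_i$. It collapses $\gamma_{i-1}$ but not
$\beta_i$. Since $\beta_i$ is an atom, $\beta_i\wedge\gamma_{i-1}=\zero$.

The points of a $\beta_i$-class thus lie in distinct $\gamma_{i-1}$-classes and
in one $\gamma_i$-class. Set aside one of them whose $\gamma_{i-1}$-class is
largest. For each of the others, the size of its class at least doubles on
passing from $\gamma_{i-1}$ to $\gamma_i$. Hence at least $r(\beta_i)\geq2^j$
points double at step $i$. A point doubles at most $\lg N$ times, and only if it
lies in $\supp(\gamma_n)$. As $\gamma_n$ is a join of at most $b$ of the
$\beta_i$, we have $|\supp(\gamma_n)|\leq4b\,2^j$. Therefore
$n\,2^j\leq4b\,2^j\lg N$.
\end{proof}

By the claim, some set $\mathcal{S}$ of at least $3b^2\kappa$ atoms has a common
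ideal $I$. Choose $f\in M\setminus I$ with image $U$ of least size.
By~\eqref{eq:prime}, some $fhf$ lies outside $I$, so $fh$ permutes $U$. A
suitable power $e$ of $fh$ has image $U$ and fixes $U$ pointwise. Since $ef=f$,
we have $e\notin I$.

\begin{claim*}
For each $\beta\in\mathcal{S}$, the support of $\beta\cap U^2$ is the union of
one or two orbits of $G_U$.
\end{claim*}
\begin{proof}[Proof of claim]
Since $e\notin I$, there is a pair $(x,y)\in\beta\cap U^2$ with $x\neq y$. Any
two $\beta$-related points of $U$ are joined by a path with steps $\{hx,hy\}$,
where $h\in M$. Applying $e$ gives a path between the same points with steps
$\{ehe(x),ehe(y)\}$. Either $ehe$ permutes $U$, or its image is smaller than $U$,
in which case $ehe\in I$ and the step is trivial. Hence $\beta\cap U^2$ is the
equivalence relation generated by the pairs $(gx,gy)$ with $g\in G_U$. Its
support is $G_Ux\cup G_Uy$.
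\end{proof}

The join of $\mathcal{S}$ is the join of a subset $\mathcal{S}_0$ of size at most
$b$. Let $\beta\in\mathcal{S}$ and $(x,y)\in\beta\cap U^2$ with $x\neq y$. There
is a path from $x$ to $y$ whose steps lie in members of $\mathcal{S}_0$, and
applying $e$ moves this path into $U$. By the second claim, $x$ and $y$ therefore
lie in a fixed collection of at most $2b$ orbits. These form at most
$b(2b+1)\leq3b^2$ unordered pairs, allowing repetition. So for some orbits $O$
and $O'$, at least $\kappa$ atoms are generated by pairs in $O\times O'$.

Finally, fix $x\in O$. Applying an element of $G_U$, we can generate each of these
atoms by a pair $(x,y)$ with $y\in O'$. Distinct atoms need distinct $y$, so
$|O'|\geq\kappa$.
\end{proof}

A finite monoid is \emph{aperiodic} if $h^n=h^{n+1}$ for all its elements $h$ and
all large $n$. For example, the translation monoid of an aperiodic semigroup is
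aperiodic, since its members have the form $x\mapsto axc$, with $a$ or $c$
possibly absent.

\begin{cor} \label{cor:aperiodic}
If $\AA$ has $N\geq2$ elements and its translation monoid is aperiodic, then
$\D(\AA)=O(\Q(\AA)^4\log^7N)$.
\end{cor}
\begin{proof}
The hypothesis passes to quotients and makes every group $G_U$ trivial. Writing
$b=b(\AA)$, Theorem~\ref{thm:groups} gives $\Delta(\AA)=O(b^3\log^2N)$. By
Lemma~\ref{lem:breadth}, Theorem~\ref{thm:classical} then gives
$\D(\AA)=O(b^4\log^3N)$, and Theorem~\ref{thm:no_quantum} gives
$b=O(\Q(\AA)\log N)$.
\end{proof}

For Theorem~\ref{thm:varieties} we use three published results.
\begin{enumerate}
  \item[(a)] A variety is congruence distributive if its free algebra on three
    generators has a distributive congruence lattice~\cite{Jonsson}.
  \item[(b)] Let $\alg{C}$ lie in a congruence modular variety, and suppose that
    $\Con(\alg{C})$ has a sublattice $M_3$ with bottom $\zero$ and top $\beta$.
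    Then $\beta$ is abelian. Consequently, each $\beta$-class carries an abelian
    group structure such that $(x,y,z)\mapsto x-y+z$ is a homomorphism from the
    algebra of pairwise $\beta$-related triples to
    $\alg{C}$~\cite[Chapters~4 and~5]{FM}.
  \item[(c)] If $\alg{B}$ is finite and $\mathcal{V}(\alg{B})$ is not congruence
    modular, then the largest number of congruences of a subalgebra of
    $\alg{B}^n$ is $2^{2^{\Omega(n)}}$~\cite{BIMMVW}; see
    also~\cite[Theorem~2.2.26]{Brady}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
Every $\AA\leq\alg{B}^n$ has $\lg|A|=O(n)$, so item 3 follows from (c) and
Theorem~\ref{thm:no_quantum}.

Now assume congruence modularity. Let $\AA\leq\alg{B}^n$, let $\eta_i$ be the
kernel of its $i$th coordinate projection, and let
$\delta_i=\eta_1\wedge\dots\wedge\eta_i$, with $\delta_0=A^2$. The interval
$[\delta_i,\delta_{i-1}]$ is isomorphic to $[\eta_i,\eta_i\vee\delta_{i-1}]$,
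which has height less than $|B|$. All maximal chains in a finite modular lattice
have the same length, so $\Con(\AA)$ has height at most $n|B|$. Breadth is at
most height, and Theorem~\ref{thm:quantum} gives $\Q_n=O(n^4)$.

A distributive lattice of height $t$ is the lattice of down-sets of a
$t$-element poset. It has at most $2^t$ elements, each with at most $t$ covers.
Theorem~\ref{thm:classical} therefore gives item 1.

It remains to prove the lower bound in item 2. The free algebra $\alg{F}$ on three
generators embeds in $\alg{B}^{c}$, where $c=|B|^3$. By (a), its congruence
lattice is modular but not distributive, so it contains $M_3$. Factoring out the
bottom of this sublattice gives $\alg{C}$ and $\beta\neq\zero$ as in (b). For
$n\geq3$, let $\alg{C}_n\leq\alg{C}^n$ consist of the tuples whose entries lie in
a single $\beta$-class.

The projection of $\alg{C}_n$ that omits coordinate $2$ is not injective, so its
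kernel contains an atom $\gamma$. For $S\subseteq\{3,\dots,n\}$, let $\tau_S$
replace $x_i$ by $x_i-x_1+x_2$ for every $i\in S$. By (b), this is an
automorphism of $\alg{C}_n$. Two distinct tuples related by the atom
$\tau_S(\gamma)$ differ in exactly the coordinates $\{2\}\cup S$. Hence
$\Con(\alg{C}_n)$ has at least $2^{n-2}$ atoms. Since $\alg{C}_n$ is a quotient
of a subalgebra of $\alg{F}^n\leq\alg{B}^{cn}$, Theorem~\ref{thm:no_classical}
gives $\R_{cn}=\Omega(2^{n/2})$. The sequence $\R_n$ is non-decreasing, so
$\R_n=2^{\Omega(n)}$.
\end{proof}

\section{Conclusion} \label{sec:concl}

Theorems~\ref{thm:quantum}, \ref{thm:classical}, \ref{thm:no_quantum},
and~\ref{thm:no_classical}, together with Lemma~\ref{lem:breadth}, give the
following classification.

\begin{thm} \label{thm:classification}
Let $\mathcal{K}$ be any class of finite algebras with at least two elements.
Call a quantity \emph{polynomial} if it is bounded by a polynomial in $\lg|A|$ as
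$\AA$ ranges over $\mathcal{K}$. Exactly one of the following holds.
\begin{enumerate}
  \item $\Delta(\AA)$ is polynomial. Then a deterministic algorithm solves
    $\HKP(\AA)$ with polynomially many queries.
  \item $b(\AA)$ is polynomial and $\Delta(\AA)$ is not. Then a quantum algorithm
    solves $\HKP(\AA)$ with polynomially many queries, and no randomized
    algorithm does.
  \item $b(\AA)$ is not polynomial. Then no quantum algorithm solves $\HKP(\AA)$
    with polynomially many queries.
\end{enumerate}
In every case, $\Q(\AA)$, $b(\AA)$, and $\lg|\Con(\AA)|$ agree up to polynomial
factors.
\end{thm}

Sections~\ref{sec:algorithms} and~\ref{sec:hardness} never use the operations of
$\AA$. The classification therefore holds for any family of partitions of a
finite set that is closed under meets and joins and contains the two trivial
partitions.

Moore and Walenczyk conjectured that $\HKP(\alg{B}^n)$ has an efficient quantum
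solution whenever $\alg{B}$ has a cube term. A cube term implies congruence
modularity~\cite{BIMMVW}, so Theorem~\ref{thm:varieties} gives the query form of
their conjecture for all subpowers. It also shows that, for subpowers, congruence
modularity is the exact condition.

We close with three questions. The first is suggested by the bounds for
subgroups~\cite{EHK} and for poset ideals~\cite{LS}.

\begin{question*}
Is $\Q(\AA)=O(\log|\Con(\AA)|)$ for every finite algebra $\AA$?
\end{question*}

Our classical bounds leave a polynomial gap.

\begin{question*}
Which invariant determines $\R(\AA)$ up to factors polylogarithmic in $|A|$?
\end{question*}

Finally, Theorem~\ref{thm:groups} traces every super-polynomial query speedup to
a group, and one can ask for a counterpart in running time.

\begin{question*}
For which succinctly presented algebras of polynomial breadth does the HKP reduce
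in quantum polynomial time to hidden subgroup and hidden shift problems?
\end{question*}

\end{document}
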